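\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Flag}{\mathrm{Flag}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\bD}{\mathbf D}
\newcommand{\sB}{\mathfrak B}
\newcommand{\sU}{\mathfrak U}
\newcommand{\m}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
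\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title[Essential Dimension of Families of Parabolic Bundles]{The Essential Dimension of Families of Parabolic Bundles over Local Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the upper bound of Biswas, Dhillon and Lemire on the essential dimension of semistable parabolic bundles over a curve from fields to local rings. We then find the exact essential dimension over discrete valuation rings, over valuation rings and over local rings, in every rank and degree. In the last two cases the rings are taken to be henselian if the weights are not generic. Without parabolic structure the value over local rings is $r^2(g-1)+\gcd(r,d)^2$.
\end{abstract}

\maketitle

\section{Introduction}

The essential dimension of an object counts the parameters on which it really depends. Let $\mathfrak X$ be an algebraic stack, locally of finite type over a field $k$, and let $\cE$ be an object of $\mathfrak X$ over a $k$-algebra $A$. We write $\ed(\cE)$ for the least dimension of a $k$-scheme $S$ of finite type such that $\cE$ factors as
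\[
\Spec A\longrightarrow S\longrightarrow \mathfrak X .
\]
When $A$ is a field, this is the least transcendence degree of a field of definition. The supremum over all objects over fields is the invariant $\ed(\mathfrak X)$ of Brosnan, Reichstein and Vistoli \cite{BRV}. Letting $A$ run instead over discrete valuation rings, valuation rings or local rings, we obtain three further numbers
\[
\ed^{\rm dvr}(\mathfrak X)\le \ed^{\rm val}(\mathfrak X)\le \ed^{\rm loc}(\mathfrak X).
\]
They measure degenerations and deformations as well as single objects. Clearly $\ed(\mathfrak X)\le\ed^{\rm val}(\mathfrak X)$.

Throughout, $k$ has characteristic zero, and $X$ is a smooth projective geometrically connected curve over $k$ of genus $g\ge2$ with a $k$-point $y$. Let $\bD$ be a parabolic datum supported at $k$-points, with multiplicities $k^x_i$ and rational weights $\alpha^x_i$. It may be empty. The stack $\Bun^{r,d}_{X,\bD}$ of parabolic bundles of rank $r$ and degree $d$ has dimension
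\[
\delta=r^2(g-1)+\sum_x\dim\Flag_x(\bD).
\]
Put $h=\gcd(r,d,k^x_i)$.

Assuming that $X$ has three rational points, Biswas, Dhillon and Lemire \cite{BDL} proved that
\[
\delta+p^l\le \ed(\Bun^{r,d}_{X,\bD})\le F_{g,\bD}(r)+\sum_x\dim\Flag_x(\bD)
\]
for each prime power $p^l$ dividing $h$. Here $F_{g,\bD}(r)\ge r^2g$, with equality if $\bD$ is empty. Biswas, Dhillon and Hoffmann \cite{BDH}, and Dhillon and Valluri \cite{DV} in the parabolic case, lowered the upper bound to
\begin{equation}\label{e:field}
\delta+1+\sum_{p\mid h}\bigl(p^{v_p(h)}-1\bigr).
\end{equation}
This is the exact value when $h$ is a prime power. For other $h$ they show that equality would follow from a conjecture of Colliot-Th\'el\`ene, Karpenko and Merkurjev \cite{CKM}.

These results concern bundles over fields, and they do not control families. A bundle over a valued field can have many semistable models over the valuation ring (compare \cite{Langton}), and the choice of a model costs further parameters. Our purpose is to count these parameters exactly. We work with the semistable locus $\Bun^{r,d,ss}_{X,\bD}$, because $\ed^{\rm loc}$ is infinite for the full stack when $r\ge2$; see Remark \ref{r:unstable}. Tossici \cite{Tossici} has studied essential dimension for group schemes over a local base, and Reichstein and Scavia \cite{RS} have compared the two fibres of a torsor over a discrete valuation ring. We know of no earlier computation for families of bundles on a curve.

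The first step is to rigidify semistable bundles locally by framing vector bundles of small rank on the stack (Proposition \ref{p:chart}). On a dense open part of the stable locus such vector bundles go back to King and Schofield \cite{KS} and Hoffmann \cite{Hoffmann}. We need them near every point. A family over a valuation ring then becomes a generic fibre together with a lattice. The main point in the upper bound is that the parameters describing the lattice can be used at the same time to split the gerbe of the generic fibre (Lemma \ref{l:trace}). For this reason our formulas do not involve the prime factorization of $h$.

The lower bounds use the description of the stack near a polystable bundle by quiver representations, as in \cite{Laszlo}. They also use Abhyankar's inequality, a familiar tool in this subject; see for example \cite{GR}.

Without parabolic structure the outcome is as follows.

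\begin{theorem}\label{t:plain}
For all $r\ge1$ and all $d$, with $h=\gcd(r,d)$, we have
\begin{align*}
\ed^{\rm dvr}(\Bun^{r,d,ss}_X)&=r^2(g-1)+\tbinom h2+\min(2,h),\\
\ed^{\rm val}(\Bun^{r,d,ss}_X)&=r^2(g-1)+\tbinom{h+1}2,\\
\ed^{\rm loc}(\Bun^{r,d,ss}_X)&=r^2(g-1)+h^2 .
\end{align*}
\end{theorem}

Thus the bound $r^2g$ of \cite{BDL} holds for semistable families over every local ring. In that generality it is optimal exactly when $r$ divides $d$.

With parabolic structure the answer depends on the weights. Call $\tau=(r,d,(k^x_i))$ the type of our bundles. The maxima below are taken over the decompositions $\tau=\sum_j n_j\rho_j$ into distinct primitive types of the same parabolic slope; see Definition \ref{d:dec}.

\begin{theorem}\label{t:par}
The largest essential dimension of a family of semistable parabolic bundles of type $\tau$ is
\begin{enumerate}
\item[(i)] $\delta+\max\bigl(\sum_j\binom{n_j}2+\min(2,\sum_jn_j)\bigr)$ over discrete valuation rings;
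\item[(ii)] $\delta+\max\sum_j\binom{n_j+1}2$ over henselian valuation rings;
\item[(iii)] $\delta+\max\sum_jn_j^2$ over henselian local rings.
\end{enumerate}
If the weights are generic, the word ``henselian'' can be omitted, and the three numbers are $\delta+\binom h2+\min(2,h)$, $\delta+\binom{h+1}2$ and $\delta+h^2$. For all weights,
\[
\ed^{\rm loc}(\Bun^{r,d,ss}_{X,\bD})\le r^2g+\sum_x\dim\Flag_x(\bD).
\]
\end{theorem}

Theorem \ref{t:plain} is the case of the empty datum. Theorem \ref{t:par} is obtained from Propositions \ref{p:local}, \ref{p:val}, \ref{p:dvr}, \ref{p:lowlocal} and \ref{p:lowval}.

None of these results depends on the conjecture of \cite{CKM}. On the other hand, they do not decide whether \eqref{e:field} is the exact value over fields for every $h$, and we have not been able to settle that question.

\section{Essential Dimension}

All rings are $k$-algebras, and transcendence degrees are over $k$ unless indicated otherwise. Let $\cE$ be a family over a local ring $A$. In the definition of $\ed(\cE)$ we may take $S$ affine and replace its coordinate ring by the image in $A$. So $\ed(\cE)$ is the least dimension of a finitely generated subalgebra of $A$ to which $\cE$ descends. In particular, for a valuation ring $R$ with fraction field $K$,
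\begin{equation}\label{e:edval}
\ed(\cE)=\min\{\trdeg L : k\subseteq L\subseteq K,\ \cE\text{ descends to }R\cap L\}.
\end{equation}

Let $L$ be a field with a valuation that is trivial on $k$, with residue field $\widetilde L$ and value group $\Gamma_L$. Abhyankar's inequality \cite[\S3.4]{EP} says that
\begin{equation}\label{e:abh}
\trdeg L\ge\trdeg\widetilde L+\dim_{\mathbb Q}(\Gamma_L\otimes\mathbb Q).
\end{equation}

A bundle, parabolic or not, is \emph{simple} if its only endomorphisms are the scalars. We need one result over fields.

\begin{proposition}\label{p:nonsimple}
If a parabolic bundle $E$ of type $\tau$ over a field is not simple, then $\ed(E)\le\delta+1$.
\end{proposition}

\begin{proof}
The underlying vector bundle is not simple either. By \cite[\S\S6--7]{BDH} its field of moduli has transcendence degree at most $(g-1)(r^2-r)+2$. By \cite[Corollary 5.5]{BDH} it is defined using at most $r-1$ further parameters. The sum is at most $r^2(g-1)+1$, as $g\ge2$. The flags need at most $\sum_x\dim\Flag_x(\bD)$ more.
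\end{proof}

\section{Parabolic Bundles and Their Stacks}

The parabolic points $x$ and the weights $0\le\alpha^x_1<\alpha^x_2<\dots<1$ are fixed. A parabolic bundle $F$ is a vector bundle with a decreasing filtration of each fibre $F_x$. The $i$-th graded piece has weight $\alpha^x_i$, and is allowed to be zero.

\begin{definition}\label{d:dec}
A \emph{type} is an integer vector $(r',d',(k'^x_i))$ with $r'\ge1$, $k'^x_i\ge0$ and $\sum_ik'^x_i=r'$ for each $x$. Its \emph{slope} is $(d'+\sum_{x,i} k'^x_i\alpha^x_i)/r'$. It is \emph{primitive} if its entries have greatest common divisor $1$. A \emph{decomposition} of $\tau$ is an expression $\tau=\sum_{j=1}^sn_j\rho_j$, where $n_j\ge1$ and the $\rho_j$ are distinct primitive types with the slope of $\tau$. We then put
\[
n=\sum_jn_j,\qquad \nu=\sum_j\binom{n_j}2 .
\]
The weights are \emph{generic} if $\tau=h\cdot(\tau/h)$ is the only decomposition.
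\end{definition}

The weights are generic outside finitely many hyperplanes. The empty datum is generic.

Write $\sB=\Bun^{r,d,ss}_{X,\bD}$. We use the following standard facts; see \cite{MS,Yokogawa}.
\begin{enumerate}
\item[(a)] The stack $\sB$ is smooth of dimension $\delta$. It is a quotient $[Q/\GL_N]$, where $Q$ has a good quotient $Q\to M$. Each geometric fibre of $Q\to M$ contains exactly one closed orbit, and the closed orbits are those of the polystable bundles.
\item[(b)] Since $g\ge2$, every type is the type of a stable bundle over $\bar k$.
\item[(c)] Let $\Ext^1(F',F'')$ be the first cohomology group of the sheaf of parabolic homomorphisms. The first order deformations of $F$ are classified by $\Ext^1(F,F)$.
\end{enumerate}

\begin{lemma}\label{l:ext}
Let $F'$ and $F''$ be parabolic bundles of the same slope and of ranks $r'$ and $r''$. Then $\dim\Ext^1(F',F'')\ge r'r''(g-1)+\dim\Hom(F',F'')$.
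\end{lemma}

\begin{proof}
The sheaf of parabolic homomorphisms has rank $r'r''$ and degree
\[
r'd''-r''d'-\sum_x\sum_{a>b}k'^x_ak''^x_b .
\]
Equality of slopes means that $r'd''-r''d'=\sum_x\sum_{a,b}k'^x_ak''^x_b(\alpha^x_a-\alpha^x_b)$. So the degree is at most zero. Now apply Riemann--Roch.
\end{proof}

Fix $q$ so large that $H^1(F(qy))=0$ for all $F$ in $\sB$. The spaces $F_y$, $H^0(F(qy))$ and the graded pieces of the fibres $F_x$ form vector bundles on $\sB$. A direct sum $\cA$ of such bundles is called \emph{tautological}. It has \emph{weight one}, meaning that a scalar automorphism of $F$ acts on $\cA(F)$ by the same scalar. The space $\cA(F')$ is also defined for a direct summand $F'$ of $F$, and it is additive in $F'$. Its dimension is a linear function $\cA(\cdot)$ of the type of $F'$. The functions $r'$, $d'+r'(q+1-g)$ and $k'^x_i$ generate all integral linear functions of the type. Hence:
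\begin{equation}\label{e:bezout}
\text{for primitive $\rho$ there are tautological $\cA,\cC$ with }\cA(\rho)-\cC(\rho)=1 .
\end{equation}

The simple locus of $\sB$ is a $\mathbb G_m$-gerbe over an algebraic space of dimension $\delta+1$. So a simple object over a field $K$ belongs to a $\mathbb G_m$-gerbe over its field of moduli $\kappa\subseteq K$, and $\trdeg\kappa\le\delta+1$. A nonzero vector bundle $\cV$ of weight one on this gerbe gives a central simple $\kappa$-algebra $\End(\cV)$ and a Severi--Brauer variety $\mathbb P(\cV)$ of lines. The object descends to an intermediate field $L$ if and only if $\mathbb P(\cV)$ has an $L$-point. The index of the gerbe divides the rank of every such $\cV$ \cite[Proposition 3.1.2.1]{Lieblich}, so it divides $h$.

\section{Some Linear Algebra}

Let $R$ be a valuation ring with maximal ideal $\m$ and fraction field $K$. Let $V$ be a $K$-vector space of dimension $e$. A \emph{lattice} is a finitely generated $R$-submodule $\Lambda$ that spans $V$. It is free of rank $e$. A direct sum decomposition of $V$ is \emph{adapted} to $\Lambda$ if its projectors preserve $\Lambda$.

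\begin{lemma}\label{l:hermite}
Given a basis $v_1,\dots,v_e$ of $V$, there are $\binom e2$ elements $a_{li}\in K$ such that the lines spanned by the vectors $v_i+\sum_{l<i}a_{li}v_l$ form a decomposition adapted to $\Lambda$.
\end{lemma}

\begin{proof}
Let $V'$ be the span of $v_1,\dots,v_{e-1}$. The image of $\Lambda$ in $V/V'$ is free of rank one. Lift a generator to $\Lambda$, and apply induction to the lattice $\Lambda\cap V'$.
\end{proof}

The next lemma replaces the first step of this induction when only the algebra $\End(V)$, and no basis of $V$, is given over a subfield.

\begin{lemma}\label{l:trace}
Let $\kappa\subseteq K$ be a subfield, and let $B$ be a central simple $\kappa$-algebra with $B\otimes_\kappa K=\End(V)$. Let $Z\subseteq B$ be an \'etale subalgebra of dimension $e$, and let $Z^0\subset Z$ be the subspace of elements of trace zero. There is a line $\ell\subseteq V$ such that
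\[
V=\ell\oplus (Z^0\otimes_\kappa K)\,\ell
\]
and this decomposition is adapted to $\Lambda$. More precisely, there is a $v\in\Lambda$ such that the line through any element of $v+\m\Lambda$ will do.
\end{lemma}

\begin{proof}
The module $V$ is free of rank one over $Z_K=Z\otimes_\kappa K$, and we identify the two. Consider the finitely many extensions $w$ of the valuation of $K$ to the field factors of $Z_K$. Let $\lambda_1,\dots,\lambda_e$ be a basis of $\Lambda$. For each $w$ the minimum $\min_iw(\lambda_i)$ is finite, and
\[
\Bigl\{c\in k^e : w\Bigl(\sum c_i\lambda_i\Bigr)>\min_iw(\lambda_i)\Bigr\}
\]
is a proper linear subspace of $k^e$. As $k$ is infinite, some $v\in\Lambda$ satisfies $w(v)=\min_iw(\lambda_i)$ for all $w$. This property persists on $v+\m\Lambda$.

Such a $v$ is invertible in $Z_K$, and $\lambda/v$ is integral over $R$ for every $\lambda\in\Lambda$. Therefore
\[
\lambda\longmapsto \frac1e\Tr_{Z_K/K}(\lambda/v)\,v
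\]
preserves $\Lambda$. This map is the projector with image $Kv$ and kernel $(Z^0\otimes_\kappa K)v$.
\end{proof}

\section{Framings}

Let $m$ be a point of $M$, not necessarily closed, and let $\Omega$ be an algebraic closure of $k(m)$. Write the polystable bundle over $\Omega$ lying above $m$ as
\[
E=\bigoplus_aE_a\otimes W_a ,
\]
with the $E_a$ stable and pairwise non-isomorphic. The type of $E_a$ is $h_a\rho_{j(a)}$, where $h_a\ge1$ and $\rho_1,\dots,\rho_s$ are distinct primitive types. Putting $n_j=\sum_{j(a)=j}h_a\dim W_a$, we get a decomposition of $\tau$.

\begin{proposition}\label{p:chart}
There exist an \'etale map $M'\to M$ with $M'$ affine, a point $m'$ above $m$ with $k(m')=k(m)$, and vector bundles $\cV_1,\dots,\cV_s$ of weight one on $\sU=\sB\times_MM'$, with the following properties.
\begin{enumerate}
\item[(i)] $\cV_j(E)\cong\bigoplus_{j(a)=j}W_a^{\oplus h_a}$ as a representation of $\Aut E$, and $\cV_j$ has rank $n_j$.
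\item[(ii)] The stack $U$ of objects of $\sU$ equipped with a basis of each $\cV_j$ is a smooth affine scheme of dimension $\delta+\sum_jn_j^2$.
\end{enumerate}
If $s=1$, then $M'\to M$ can be taken to be an open immersion.
\end{proposition}

\begin{proof}
Start with an affine open neighbourhood $M'=\Spec C$ of $m$. We will replace it several times. At each stage $\sU$ is the quotient of an affine scheme by $\GL_N$, which is linearly reductive. So for vector bundles $\cC,\cA$ on $\sU$, the $C$-module $\Hom(\cC,\cA)$ is finite, its formation commutes with base change, and restriction to the closed orbit gives a surjection
\begin{equation}\label{e:onto}
\Hom(\cC,\cA)\otimes_C\Omega\longrightarrow\Hom_{\Aut E}\bigl(\cC(E),\cA(E)\bigr).
\end{equation}

\emph{Step 1: separating the types.} Let $\cA$ be tautological. For $\cC=\cA$ the target of \eqref{e:onto} is $\prod_a\End\cA(E_a)$. The characteristic polynomial of an element of the kernel is constant on the geometric fibre over $m$, so the element is nilpotent. Hence the kernel is the radical.

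Let $\varepsilon_j$ be the central idempotent of the product which picks out the factors with $j(a)=j$. Every conjugate of $E$ under $\operatorname{Gal}(\Omega/k(m))$ is isomorphic to $E$, and conjugation preserves types. So $\varepsilon_j$ is Galois invariant, and lies in the semisimple quotient of $\End(\cA)\otimes_Ck(m)$.

Idempotents lift in finite algebras over a henselian local ring. After passing to an \'etale neighbourhood with the same residue field at $m$, we therefore obtain a direct summand $\cA^{(j)}$ of $\cA$ with
\[
\cA^{(j)}(E)=\bigoplus_{j(a)=j}\cA(E_a)\otimes W_a .
\]
If $s=1$ we take $\cA^{(1)}=\cA$, and no change of $M'$ is needed.

\emph{Step 2: lowering the rank.} By \eqref{e:bezout} choose tautological $\cA_j,\cC_j$ with $\cA_j(\rho_j)-\cC_j(\rho_j)=1$, and apply Step 1 to them. There is an $\Aut E$-equivariant injection $\cC_j^{(j)}(E)\to\cA_j^{(j)}(E)$. The cokernel of any such injection is the representation in (i). As \eqref{e:onto} is surjective and $k$ is infinite, some homomorphism $\cC_j^{(j)}\to\cA_j^{(j)}$ on $\sU$ is injective at $E$. Let $\cV_j$ be its cokernel.

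A closed substack of $\sU$ that does not contain $E$ has closed image in $M'$, and this image does not contain $m'$. So any open condition that holds at $E$ holds everywhere after shrinking $M'$. In particular we may assume that $\cV_j$ is a vector bundle of rank $n_j$.

\emph{Step 3: rigidity.} An endomorphism $\varphi$ of an object $F$ of $\sU$ gives maps
\[
\cA_j^{(j)}(F)\hookrightarrow\cA_j(F)\xrightarrow{\ \varphi\ }\cA_j(F)\twoheadrightarrow\cV_j(F).
\]
The $\varphi$ for which all these maps vanish form a linear scheme over $\sU$, so its fibre dimension is upper semicontinuous. The fibre at $E$ is zero by (i). After shrinking $M'$ all fibres are zero. An automorphism $\psi$ that acts trivially on every $\cV_j(F)$ then satisfies $\psi-1=0$.

Consequently $U$ is the quotient stack of a smooth affine scheme by an action of $\GL_N$ with trivial stabilizers. All orbits have the same dimension, so they are closed. By Luna's slice theorem \cite{Luna} the affine quotient map is a principal bundle. Thus $U$ is an affine scheme. It is a torsor over $\sU$ under $\prod_j\GL_{n_j}$, which gives its smoothness and its dimension.
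\end{proof}

\begin{remark}\label{r:fibre}
Let $\cV$ be the bundle with fibres $F_y$. Then $\End(E)$ acts faithfully on $\cV(E)$. So Step 3 applies to the single bundle $\cV$ over a Zariski neighbourhood of $m$, whatever the weights are. It gives an affine scheme $U$ of dimension $\delta+r^2$.
\end{remark}

\section{Upper Bounds}

Let $A$ be a local ring and let $\cE\in\sB(A)$. Let $m\in M$ be the image of the closed point, and apply Proposition \ref{p:chart} at $m$. Suppose that
\begin{equation}\label{e:hyp}
\text{$A$ is henselian, or $s=1$.}
\end{equation}
The second alternative always holds for generic weights. Under \eqref{e:hyp} the map $\Spec A\to M$ lifts to $M'$, so $\cE$ lifts to an object $\eta\in\sU(A)$.

\begin{proposition}\label{p:local}
Under \eqref{e:hyp} we have $\ed(\cE)\le\delta+\sum_jn_j^2$. In all cases $\ed(\cE)\le\delta+r^2$.
\end{proposition}

\begin{proof}
The $A$-modules $\cV_j(\eta)$ are free, so $\eta$ lifts to $U$. For the second assertion use Remark \ref{r:fibre} in the same way.
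\end{proof}

\begin{proposition}\label{p:val}
Let $A=R$ be a valuation ring, and assume \eqref{e:hyp}. Then
\[
\ed(\cE)\le\delta+\nu+n=\delta+\sum_j\binom{n_j+1}2 .
\]
If $R$ is a discrete valuation ring, then $\ed(\cE)\le\delta+\nu+\min(2,n)$.
\end{proposition}

\begin{proof}
Let $K$ be the fraction field, and put $\Lambda_j=\cV_j(\eta)\subseteq V_j=\cV_j(\eta_K)$. We claim that there is a subfield $K_2\subseteq K$, with $\trdeg K_2\le\delta+1+\nu$, to which $\eta_K$ descends together with a decomposition of each $V_j$ into lines adapted to $\Lambda_j$.

Suppose first that $\cE_K$ is not simple. By Proposition \ref{p:nonsimple} it descends to a field $K_1$ with $\trdeg K_1\le\delta+1$. The image of $\cO(M')$ in $K$ is algebraic over $K_1$. After adjoining it, $\eta_K$ descends to $K_1$. Choose bases of the $V_j$ over $K_1$, and adjoin the $\nu$ elements given by Lemma \ref{l:hermite}. This gives $K_2$.

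Now suppose that $\cE_K$ is simple. Let $\kappa\subseteq K$ be generated by its field of moduli and the image of $\cO(M')$, so that $\trdeg\kappa\le\delta+1$. The $\cV_j$ are defined on the corresponding gerbe over $\kappa$. Apply Lemma \ref{l:trace} to $B=\End(\cV_1)$ and $\Lambda_1$. The line $\ell$ is a $K$-point of $\mathbb P(\cV_1)$. Its residue field $K_1$ satisfies $\trdeg_\kappa K_1\le n_1-1$, and both $\eta_K$ and $\ell$ descend to $K_1$. So does the complement $H=(Z^0\otimes_\kappa K)\ell$, because $Z^0$ is defined over $\kappa$. Apply Lemma \ref{l:hermite} to $H,V_2,\dots,V_s$, with bases over $K_1$. The number of parameters adjoined to $\kappa$ is at most
\[
(n_1-1)+\binom{n_1-1}2+\sum_{j\ge2}\binom{n_j}2=\nu .
\]
This proves the claim.

Let $f_1,\dots,f_n$ be generators of the lines, defined over $K_2$. Choose $t_i\in K^*$ such that the $t_if_i$ form bases of the $\Lambda_j$. These bases give a point $u\in U(R)$ above $\cE$. As the $\cV_j$ have weight one, the framed objects $(\eta_K,(t_if_i))$ and $(\eta_K,(t_1^{-1}t_if_i))$ are isomorphic. So $u_K$ is defined over
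\[
L=K_2(t_2/t_1,\dots,t_n/t_1).
\]
Since $U$ is affine, $u\in U(R\cap L)$. By \eqref{e:edval} we get $\ed(\cE)\le\delta+1+\nu+(n-1)$.

If $R$ is discrete, take the $t_i$ to be powers of a uniformizer. Then $n-1$ can be replaced by $\min(1,n-1)$.
\end{proof}

\section{Discrete Valuation Rings}

For discrete valuation rings, an approximation argument removes the hypothesis \eqref{e:hyp}.

\begin{proposition}\label{p:dvr}
For every discrete valuation ring $R$ and every $\cE\in\sB(R)$, the number $\ed(\cE)$ is at most the number in Theorem \ref{t:par}(i).
\end{proposition}

\begin{proof}
By Proposition \ref{p:val} we may assume $s\ge2$, so that $n\ge2$. Let $\pi$ be a uniformizer, let $K$ be the fraction field, and let $\hat R\subset\hat K$ be the completions. For a subfield $L\subseteq K$ let $\hat L$ be its closure in $\hat K$.

\emph{Step 1.} Suppose that $\pi\in L$, that $\cE_K$ descends to $L$, and that $\cE_{\hat R}$ descends to $\hat R\cap\hat L$. We show that $\cE$ descends to $R\cap L$.

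The two descents become isomorphic over $\hat K$. They are therefore isomorphic over $\hat L$, since the isomorphisms form a Zariski open subset of a vector space. By formal gluing \cite{BL} they come from a family $\cE'$ over $R\cap L$, and $\cE'_{\hat R}\cong\cE_{\hat R}$. The finite $R$-module $\Hom(\cE'_R,\cE)$ commutes with completion. So it has an element congruent to an isomorphism modulo $\pi$, and this element is an isomorphism.

\emph{Step 2.} Let $\kappa\subseteq K$ be the field of moduli of $\cE_K$. The map $\Spec R\to M$ factors through $\Spec(R\cap\kappa)$. It lifts to $M'$ over the henselian ring $\hat R\cap\hat\kappa$. This gives $\eta\in\sU(\hat R)$ above $\cE_{\hat R}$, and lattices $\Lambda_j=\cV_j(\eta)$ in $V_j=\cV_j(\eta_{\hat K})$. Being adapted to these lattices is an open condition on decompositions, for the topology of $\hat K$.

Suppose that $\cE_K$ is not simple. It descends to some $K_1$ with $\trdeg K_1\le\delta+1$, and then $\eta_{\hat K}$ descends to $\hat K_1$. By openness, the $\nu$ elements $a_{li}\in\hat K$ of Lemma \ref{l:hermite} can be chosen in $K$. Put $L=K_1(a_{li},\pi)$. As in the proof of Proposition \ref{p:val}, $\eta$ descends to $\hat R\cap\hat L$. Step 1 gives $\ed(\cE)\le\delta+\nu+2$.

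\emph{Step 3.} Suppose that $\cE_K$ is simple. Let $P$ be the Severi--Brauer variety of dimension $h-1$ over $\kappa$ in the class of its gerbe. Put $P_1=\mathbb P(\cV_1)$. This is a Severi--Brauer variety over $\hat\kappa$ in the same class as $P_{\hat\kappa}$. Let $\Sigma$ be the $\hat\kappa$-variety of decompositions of all the $\cV_j$ into lines.

Choose $Z\subseteq\End(\cV_1)$ as in Lemma \ref{l:trace}. Over a dense open subset of $P_1$, fix an object of the gerbe, a basis of the complement $Z^0\ell$ of the tautological line $\ell$, and bases of $\cV_2,\dots,\cV_s$. The formula in Lemma \ref{l:hermite} then defines a rational map
\[
P_1\times\mathbb A^{\nu-n_1+1}\dashrightarrow\Sigma .
\]
The lines given by Lemma \ref{l:trace} are Zariski dense in $P_1$. So the $\hat K$-points at which this map is defined and yields an adapted decomposition form a nonempty open set $O$.

Put $\nu'=\max(\nu,h-1)$. Every Severi--Brauer variety is birational to the product of an affine space and the smallest Severi--Brauer variety in its class. Hence $P_{\hat\kappa}\times\mathbb A^{\nu'-h+1}$ is birational to $P_1\times\mathbb A^{\nu-n_1+1}\times\mathbb A^{\nu'-\nu}$. As $P_K$ is a projective space, the $K$-points of $P\times\mathbb A^{\nu'-h+1}$ are dense in its $\hat K$-points. So one of them, say $z$, is mapped into $O\times\hat K^{\nu'-\nu}$.

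Put $L=\kappa(z,\pi)$. Then $P(L)\ne\emptyset$, so $\cE_K$ descends to $L$. Moreover $\eta_{\hat K}$ descends to $\hat L$ together with an adapted decomposition, so $\eta$ descends to $\hat R\cap\hat L$. By Step 1, $\ed(\cE)\le\delta+\nu'+2$. If $\nu'=\nu$, we are done. Otherwise $h\ge2$ and $\nu'=h-1\le\binom h2$, and we compare with the decomposition $\tau=h\cdot(\tau/h)$.
\end{proof}

\section{Lower Bounds}

If a family over a $\bar k$-algebra factors through a $k$-scheme $S$, then it factors through the $\bar k$-scheme $S_{\bar k}$. So in this section we may assume that $k$ is algebraically closed.

Fix a decomposition $\tau=\sum_jn_j\rho_j$. Choose stable bundles $E_j$ of type $\rho_j$, and put
\[
W_j=k^{n_j},\qquad E=\bigoplus_jE_j\otimes W_j,\qquad G=\prod_j\GL(W_j).
\]
Apply Proposition \ref{p:chart} at $E$. Then $\cV_j(E)\cong W_j$, so the point $u_0\in U$ above $E$ is fixed by $G$. Its tangent space is the representation
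\[
T=\Ext^1(E,E)=\bigoplus_{i,j}\Ext^1(E_i,E_j)\otimes\Hom(W_i,W_j),\qquad \dim T=\delta+\dim G .
\]

\begin{proposition}\label{p:lowlocal}
Let $A$ be the completed local ring of $U$ at $u_0$, and let $\cE$ be the natural family over $A$. Then $\ed(\cE)\ge\delta+\sum_jn_j^2$.
\end{proposition}

\begin{proof}
Suppose that $\cE$ factors through $S$, with the closed point going to $z\in S(k)$. The identification $T_{u_0}U=\Ext^1(E,E)$ factors through $T_zS$. So $T_{u_0}U\to T_zS$ is injective, and $\hat\cO_{S,z}\to A$ is surjective. Hence $\dim S\ge\dim A$.
\end{proof}

\begin{remark}\label{r:unstable}
The same argument shows that the miniversal deformation of any parabolic bundle $F$ has essential dimension at least $\dim\Ext^1(F,F)$. For $r\ge2$ this number is unbounded on direct sums of line bundles of total type $\tau$. So $\ed^{\rm loc}(\Bun^{r,d}_{X,\bD})=\infty$.
\end{remark}

\begin{proposition}\label{p:lowval}
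There is a semistable family over a henselian valuation ring with essential dimension at least $\delta+\nu+n$. There is one over a complete discrete valuation ring with essential dimension at least $\delta+\nu+\min(2,n)$.
\end{proposition}

\begin{proof}
\emph{Step 1: passing to a quiver.} The space $T$ is the space of representations on $W=\bigoplus_jW_j$ of the quiver with $\dim\Ext^1(E_i,E_j)$ arrows from $i$ to $j$. By Lemma \ref{l:ext} there are at least two loops at each vertex, and there is an arrow from any vertex to any other. So a general representation, together with the projectors onto the $W_j$, generates the algebra $\End(W)$.

Since $U$ is smooth and affine and $G$ is linearly reductive, there is a $G$-equivariant map $U\to T$ that sends $u_0$ to $0$ and is \'etale at $u_0$. It induces a morphism $\sU=[U/G]\to[T/G]$. Thus every object of $\sU$ over a ring gives a representation of the quiver on the modules $\cV_j$, compatibly with base change.

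\emph{Step 2: the family.} Fix a loop $a_0$, and let $T_1\subset T$ be the affine hyperplane on which this loop has trace $1$. Let $Y$ be the product of the varieties of full flags in the $W_j$, so $\dim Y=\nu$. Put $F_0=k(T_1\times Y)$, and let $((\beta_a),\Phi)$ be the generic point. Generating $\End(W)$ is insensitive to scaling, so the $\beta_a$ and the projectors generate $\End(W\otimes F_0)$. The scalars in $G$ act trivially on $T_1\times Y$. Rosenlicht's theorem therefore gives
\begin{equation}\label{e:inv}
\trdeg F_0^G\ge(\dim T-1+\nu)-(\dim G-1)=\delta+\nu .
\end{equation}

Let $F=F_0(t)$, with $t$ a new variable. Let $\Gamma$ be a subgroup of $\mathbb R$, and let
\[
0=\gamma_1<\gamma_2<\dots<\gamma_n<\gamma
\]
be elements of $\Gamma$, to be chosen in Step 4. Let $K=F((\pi^\Gamma))$ be the field of Hahn series, with valuation $\val$. Its valuation ring $R$ is henselian and has residue field $F$.

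Choose a basis $w_1,\dots,w_n$ of $W\otimes F_0$ by listing in turn, for each $j$, a basis of $W_j\otimes F_0$ whose initial segments span the flag $\Phi_j$. Put
\[
\Lambda=\bigoplus_iR\,\pi^{\gamma_i}w_i,\qquad c=t\pi^\gamma,\qquad \theta_a=c\,\beta_a .
\]
In the basis $\pi^{\gamma_i}w_i$, all entries of the $\theta_a$ have valuation at least $\gamma-\gamma_n>0$. So they define a point of $T(R)$ that reduces to $0$. By Hensel's lemma it lifts to $U(R)$. We obtain an object $\eta\in\sU(R)$ with associated representation $(\Lambda,\theta)$. Let $\cE$ be its image in $\sB(R)$.

\emph{Step 3: what a field of definition must contain.} Suppose that $\cE$ descends to $R'=R\cap L$, where $L\subseteq K$. Adjoin to $L$ the image of $\cO(M')$, which is algebraic over $L$. Then $\eta$ descends to $R'$. So $(\Lambda,\theta)$ is obtained from a representation on a free $R'$-module $\Lambda'\subseteq\Lambda$. Put $V'=L\Lambda'$, so that $V'\otimes_LK=W\otimes K$. We have $c=\Tr\theta_{a_0}\in L$. Hence $\gamma\in\Gamma_L$, and the $\beta_a$ preserve $V'$.

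Choose $n^2$ monomials in the $\beta_a$ and the projectors that form a basis of $\End(W\otimes F_0)$. They form an $R$-basis of $\End(W\otimes R)$. Apply them to a nonzero vector of $V'$, and let $\Delta'\subseteq V'$ be the $R'$-span of the resulting vectors. Then
\[
\Delta:=R\Delta'=\lambda\,(W\otimes R)
\]
for some $\lambda\in K^*$. The module $\Delta'$ is a lattice in $V'$, and it equals $V'\cap\Delta$. It is therefore stable under the $\beta_a$ and the projectors.

Apply the elementary divisor theorem over $R'$ to $\Delta'$ and $\Lambda'$, one vertex at a time. It gives a basis $e_1,\dots,e_n$ of $\Delta'$ and elements $b_i\in L^*$ such that the $b_ie_i$ form a basis of $\Lambda'$. The elementary divisors of $\Delta$ and $\Lambda$ over $R$ are unique. So, after reordering at each vertex, $\val(b_i)=\gamma_i-\val(\lambda)$. As $\gamma_1=0$, we conclude that
\begin{equation}\label{e:values}
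\gamma_2,\dots,\gamma_n,\gamma\in\Gamma_L .
\end{equation}

The image of $\Delta\cap b_i^{-1}\Lambda$ in $\Delta/\m\Delta$ is spanned by $e_1,\dots,e_i$. It is also spanned by $\lambda w_1,\dots,\lambda w_i$. Identify $\Delta/\m\Delta$ with $W\otimes F$ by means of $\lambda$. In the basis given by the $e_i$, the maps $\beta_a$ and the flags $\Phi$ are then defined over the residue field $\widetilde L\subseteq F$. In other words, the generic point of $T_1\times Y$ is conjugate under $G(F)$ to an $\widetilde L$-point. Invariant rational functions take the same values at these two points, so
\begin{equation}\label{e:residue}
F_0^G\subseteq\widetilde L .
\end{equation}

\emph{Step 4: choosing the values.} First take $\gamma_2,\dots,\gamma_n,\gamma$ linearly independent over $\mathbb Q$, and let $\Gamma$ be the group they generate. Then \eqref{e:abh}, \eqref{e:inv}, \eqref{e:values} and \eqref{e:residue} give $\trdeg L\ge\delta+\nu+n$.

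Next take $\Gamma=\mathbb Z$, $\gamma_i=i-1$ and $\gamma=n$, so that $R=F[[\pi]]$. The same four statements give $\trdeg L\ge\delta+\nu+1$, which suffices if $n=1$. If $n\ge2$, then $L$ contains an element $\varpi$ of valuation $1$, by \eqref{e:values}. The residue of $c/\varpi^n$ lies in $\widetilde L$, and it has the form $tu^n$ with $u\in F_0(t)^*$. Its order at $t=0$ is congruent to $1$ modulo $n$, so it is transcendental over $F_0$. Hence $\trdeg\widetilde L\ge\delta+\nu+1$, and $\trdeg L\ge\delta+\nu+2$.

In both cases \eqref{e:edval} completes the proof.
\end{proof}

\end{document}
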